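\documentclass[11pt]{amsart}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BD}{\mathbb{D}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\FN}{\mathfrak{N}}
\newcommand{\Fe}{\mathfrak{e}}
\newcommand{\Ff}{\mathfrak{f}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\Pic}{\mathrm{Pic}}

\begin{document}

\title[The Chern filtration in rank two]
{The Chern filtration in rank two\\ via factorized Mumford relations}
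\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Lim--Moreira--Pi for the Chern
filtration on the moduli space of rank two stable bundles on a curve. The same
argument covers all the intermediate Harder--Narasimhan stacks. We write the
Mumford relations as products over the handles of the curve, read off their
leading terms, and prove by inclusion--exclusion that these are independent.
The geometric inputs are Grothendieck--Riemann--Roch and the classical
generators and Betti numbers; no intersection number is used. The
$\mathfrak{sl}_2$-actions on the associated graded rings follow as an
application.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Fix a smooth projective complex curve $\Sigma$ of genus $g\geq 2$ and a line
bundle $\Lambda$ of degree one on it. Let $\FN$ be the stack of rank two
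bundles $U$ with an isomorphism $\det U\simeq\Lambda$. For $d\geq 0$, the
bundles with no line subbundle of degree greater than $d$ form an open substack
$\FN^{\leq d}$. The smallest of these, $\FN^{\leq 0}$, is a $\mu_2$-gerbe over
the moduli space $N_{2,1}$ of stable bundles, a smooth projective variety of
dimension $3g-3$. All cohomology in this paper is rational, so
$H^*(\FN^{\leq 0})=H^*(N_{2,1})$.

The Betti numbers, generators and relations of $H^*(N_{2,1})$ are classical
\cite{New1,New2,AB,Kir,Zag,KN}. Prompted by the $P=C$ phenomenon, Lim, Moreira
and Pi \cite{LMP} refined the Betti numbers by means of the \emph{Chern
filtration}, computed the refinement, and found that it has a symmetry. Our
purpose is to give a simpler proof of their theorem.

\subsection{Tautological classes and the Chern filtration}

Let $\pt\in H^2(\Sigma)$ be the point class, and choose a symplectic basis
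$e_1,\dots,e_{2g}$ of $H^1(\Sigma)$ with $e_ie_{i+g}=\pt$. The universal bundle
$\CU$ on $\FN\times\Sigma$ has $c_1(\CU)=\pt$ and
\begin{equation}\label{eq:taut}
c_2(\CU)=\alpha\otimes\pt+\sum_{i=1}^{2g}\psi_i\otimes e_i+\beta\otimes 1,
\end{equation}
where $\alpha,\psi_i,\beta$ have cohomological degrees $2,3,4$.\footnote{These
are the classes $\alpha_2,\psi_{2,i},\beta_2$ of \cite{LMP}. On $N_{2,1}$ they
are the K\"unneth components of $c_2$ of the normalized universal bundle. The
classes called $\alpha$ and $\beta$ there are our $2\alpha$ and $-4\beta$.}
These classes generate $H^*(\FN^{\leq d})$, and each is given \emph{Chern
degree} two. Thus $C_kH^*(\FN^{\leq d})$ is by definition the span of the
products of at most $k/2$ generators. The \emph{refined Poincar\'e series} of
$X=\FN^{\leq d}$ or $N_{2,1}$ is
\[
\Omega(X,q,t)\coloneqq\sum_{i,j\geq 0}\dim\gr^C_iH^{i+j}(X)\,q^it^j.
\]

\subsection{Main results}

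\begin{thm}[{\cite[Theorems 0.3 and 0.4]{LMP}}]\label{thm:main}
For every $d\geq 0$,
\[
\Omega(\FN^{\leq d},q,t)
=\frac{(1+q^2t)^{2g}-q^{2g+4d}(1+t)^{2g}}{(1-q^2)(1-q^2t^2)}.
\]
The case $d=0$ gives $\Omega(N_{2,1},q,t)$, and this polynomial satisfies
\begin{equation}\label{eq:symmetry}
\Omega(N_{2,1},q,t)=q^{4g-4}t^{2g-2}\,\Omega(N_{2,1},q^{-1},t^{-1}).
\end{equation}
\end{thm}

We prove this by explaining the factor $(1+t)^{2g}=(1+2t+t^2)^g$ as a choice of
one of four elements for each handle of $\Sigma$. Let
$\BD=\BQ[\alpha,\beta]\otimes\bigwedge(\psi_1,\dots,\psi_{2g})$. The
\emph{length} of a monomial is its number of factors, and $[F]_n$ denotes the
part of length $n$ of a polynomial or power series $F$ in the generators. Let
$\CS$ be the set of the $4^g$ products
\begin{equation}\label{eq:S}
u=u_1\cdots u_g,\qquad
u_i\in\big\{1,\ \psi_i,\ \psi_{i+g},\ \beta+\tfrac12\psi_i\psi_{i+g}\big\}.
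\end{equation}

\begin{thm}\label{thm:basis}
The kernel of $\BD\twoheadrightarrow\gr^C_\bullet H^*(\FN^{\leq d})$ has the
basis
\[
\beta^\ell\,[e^\alpha u]_n,\qquad \ell\geq 0,\quad n\geq g+2d,\quad u\in\CS.
\]
\end{thm}

The proof has three steps. These elements are leading terms of Mumford
relations (Proposition~\ref{prop:relations}). They are linearly independent
(Lemma~\ref{lem:independence}). Their number in each cohomological degree is
the one prescribed by the ordinary Betti numbers. Both theorems follow.

The elements $[e^\alpha u]_n$ are annihilated by a Laplace operator. In
Section~\ref{sec:sl2}, which is not needed for Theorem~\ref{thm:main}, we use
this to recover the categorified form of the symmetry.

\begin{thm}[{\cite[Theorem 0.5]{LMP}}]\label{thm:sl2}
For every $d\geq 0$, the ring $\gr^C_\bullet H^*(\FN^{\leq d})$ carries an
explicit $\mathfrak{sl}_2$-triple $(\Fe,\Fh,\Ff)$ in which $\Fh$ is the Chern
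degree minus $2g+4d-2$. If $d=0$, then the pairing induced by Poincar\'e
duality is perfect, and the adjoints are $\Fe^*=\Fe$, $\Fh^*=-\Fh$ and
$\Ff^*=\Ff$.
\end{thm}

\subsection{Relation to earlier work}

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in
\cite{LMP}. For $d=0$ it rests on two substantial results about intersection
numbers: Zagier's basis with anti-diagonal intersection matrix
\cite[Section~4]{Zag}, and the value of the top Chern degree, which is taken
from the analysis by Earl--Kirwan \cite{EK} of the Jeffrey--Kirwan formula
\cite{JK}. A multiple sum over the basis then gives $\Omega$. The case $d>0$ is
deduced from the case $d=0$ by a second argument, involving virtual projective
bundles, the Lefschetz decomposition of the Jacobian, Kiem's formulas
\cite{Kiem}, and a sum of inequalities over all strata. We use none of these.
In particular, the top Chern degree in rank two is a consequence of our proof
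and not an input. We do not discuss higher ranks.

Several of our ingredients are borrowed. The relations are Mumford's
\cite[Section~9]{AB}, and Lemma~\ref{lem:GRR} is a version of a calculation of
Zagier \cite[Section~6]{Zag}, which we redo. Comparing leading terms of
relations with Betti numbers is the method of King--Newstead
\cite[Section~5]{KN}. The idea of lowering the Chern degree by combining
different Chern classes comes from the ``modified Mumford relations'' of
\cite[Section~3.3]{LMP}. A counterpart of Theorem~\ref{thm:basis}, in terms of
primitive classes, is obtained in \cite[Section~3.5]{LMP} once the formula for
$\Omega(N_{2,1},q,t)$ is known. Relations that are products over the handles
appear for symmetric products in Macdonald \cite{Mac}, and for Quot schemes in
Lim--Oprea \cite[Proposition~11]{LO}.

What we add is the identity \eqref{eq:handle}, which performs the modification
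one handle at a time, and the direct proof of independence. The latter is what
makes intersection numbers unnecessary.

\section{Preliminaries}

This section contains the two geometric inputs. From now on we fix $d\geq 0$
and put
\[
m\coloneqq g+2d.
\]

\subsection{The ideal of relations and its associated graded}

\begin{prop}[Atiyah--Bott]\label{prop:AB}
The map $\BD\to H^*(\FN^{\leq d})$ is surjective, and its kernel $I$ has
Poincar\'e series
\begin{equation}\label{eq:AB}
\frac{t^{2m}(1+t)^{2g}}{(1-t^2)(1-t^4)}.
\end{equation}
\end{prop}

For $d=0$ this restates the classical results on the generators and the
Poincar\'e polynomial of $N_{2,1}$; see \cite{New1,New2,AB} or
\cite[Section~2]{KN}. The argument of \cite{AB} works for every $d$, and we
recall it in Appendix~\ref{appendix}.

We bigrade $\BD$ by the Chern degree $\deg^C$, which is twice the length, and
the \emph{weight} $\wt\coloneqq\deg-\deg^C$. These are recorded by $q$ and $t$
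respectively. The generators $\alpha,\psi_i,\beta$ have weights $0,1,2$, so
$\BD$ has Hilbert series
\begin{equation}\label{eq:free}
\frac{(1+q^2t)^{2g}}{(1-q^2)(1-q^2t^2)}.
\end{equation}
Let $I^\gr$ be the span of the elements $[D]_n$, where $n\geq 0$ and $D\in I$
has no term of length greater than $n$. This is a bigraded ideal, and the
definition of the Chern filtration gives
\[
\gr^C_\bullet H^*(\FN^{\leq d})=\BD/I^\gr.
\]
In particular, $I^\gr$ and $I$ have the same dimension in each cohomological
degree.

\subsection{The Mumford bundle}

Let $J=\Pic^{-d-1}(\Sigma)$, and let $\BL$ be a Poincar\'e bundle on
$J\times\Sigma$ that is trivial over one point of $\Sigma$. Then
\[
c_1(\BL)=\epsilon-(d+1)\pt,\qquad
\epsilon=\sum_{i=1}^{2g}\epsilon_i\otimes e_i,\qquad
H^*(J)=\textstyle\bigwedge(\epsilon_1,\dots,\epsilon_{2g}).
\]
Write $p$ for the projection along $\Sigma$. If $U\in\FN^{\leq d}$ and
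$L\in J$, then $H^0(U\otimes L)=0$, because $L^{-1}$ has degree $d+1$. Hence
\[
E\coloneqq R^1p_*(\CU\otimes\BL)
\]
is a vector bundle on $\FN^{\leq d}\times J$, of rank
$-\chi(U\otimes L)=g+m-1$. For $1\leq i\leq g$ set
\[
\theta_i=\epsilon_i\epsilon_{i+g},\qquad
\eta_i=\epsilon_i\psi_{i+g}-\epsilon_{i+g}\psi_i,\qquad
\gamma_i=\psi_i\psi_{i+g},
\]
and let $\theta,\eta,\gamma$ be their sums over $i$. With
$\kappa=g+d-\frac12$, define the following series in $\BD[[z]]$:
\[
v=\frac1{1+\beta z^2},\qquad
A=\sum_{j\geq 0}\frac{(-\beta)^jz^{2j+1}}{2j+1},\qquad
\Phi=(1+\beta z^2)^\kappa\exp\big(\alpha A-\gamma\,\partial_\beta A\big).
\]

\begin{lem}[cf.\ {\cite[Section 6]{Zag}}]\label{lem:GRR}
The Chern polynomial $c_z(E)=\sum_kc_k(E)z^k$ is
\[
c_z(E)=\Phi\cdot\prod_{i=1}^g\exp\big(2zv\,\theta_i+z^2v\,\eta_i\big).
\]
\end{lem}

\begin{proof}
Abbreviate \eqref{eq:taut} as $c=\alpha\,\pt+\psi+\beta$. The formal Chern
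roots of $\CU$ are $\frac12\pt\pm y$ with $y^2=-c$. By
Grothendieck--Riemann--Roch,
\[
\ch(E)=-p_*\Big((1-\kappa\,\pt)\sum_{k\geq 0}\frac{s_k}{k!}\Big),\qquad
s_k=(\epsilon+y)^k+(\epsilon-y)^k.
\]
As $\epsilon^3=0$, we have
\[
s_{2j+1}=2(2j+1)\,\epsilon\,(-c)^j,\qquad
s_{2j+2}=2(-c)^{j+1}+(2j+2)(2j+1)\,\epsilon^2(-c)^j.
\]
Substituting $\epsilon^2=-2\theta\,\pt$, $\epsilon\psi=-\eta\,\pt$ and
$\psi^2=-2\gamma\,\pt$, we get
\begin{align*}
(2j+1)!\,\ch_{2j+1}(E)
 &=\big(\alpha-\gamma\,\partial_\beta+2(2j+1)\theta\big)(-\beta)^j,\\
(2j)!\,\ch_{2j}(E)&=2\kappa(-\beta)^j-2j\,\eta\,(-\beta)^{j-1}.
\end{align*}
Therefore
\[
\log c_z(E)=\sum_{k\geq 1}(-1)^{k-1}(k-1)!\,\ch_k(E)z^k
=\log\Phi+2zv\,\theta+z^2v\,\eta.\qedhere
\]
\end{proof}

\section{The refined Poincar\'e series}\label{sec:proof}

Here we prove Theorems~\ref{thm:main} and~\ref{thm:basis}. We write
$\rho_{n,u}\coloneqq[e^\alpha u]_n$ for $u\in\CS$.

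\subsection{Factorized Mumford relations}

\begin{prop}\label{prop:relations}
If $n\geq m$ and $u\in\CS$, then $\rho_{n,u}\in I^\gr$.
\end{prop}

\begin{proof}
Put
\[
P_i=v-\tfrac12z^3v^2\gamma_i,\qquad
Q_i=z^{-1}(1-P_i)=zv\beta+\tfrac12z^2v^2\gamma_i.
\]
Since $\theta_i^2=\theta_i\eta_i=0$ and $\eta_i^2=-2\theta_i\gamma_i$, the
$i$-th factor in Lemma~\ref{lem:GRR} equals $1+z^2v\eta_i+2z\theta_iP_i$. We
divide it by $z$ and regroup:
\begin{equation}\label{eq:handle}
z^{-1}\exp\big(2zv\,\theta_i+z^2v\,\eta_i\big)
=(2\theta_i+z^{-1})\,P_i-\epsilon_{i+g}\cdot zv\psi_i
+\epsilon_i\cdot zv\psi_{i+g}+Q_i.
\end{equation}
The four elements $2\theta_i+z^{-1}$, $\epsilon_{i+g}$, $\epsilon_i$, $1$ form
a $\BQ[z^{-1}]$-basis of $\bigwedge(\epsilon_i,\epsilon_{i+g})[z^{-1}]$. Their
products over $i$ therefore form a $\BQ[z^{-1}]$-basis of $H^*(J)[z^{-1}]$, and
so also a basis of $H^*(\FN^{\leq d}\times J)((z))$ over
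$H^*(\FN^{\leq d})((z))$. By \eqref{eq:handle}, the coordinates of
$z^{-g}c_z(E)$ in this basis are, up to sign, the images of the series
\begin{equation}\label{eq:series}
\Phi\,U_1\cdots U_g\in\BD[[z]],\qquad
U_i\in\{P_i,\ zv\psi_i,\ zv\psi_{i+g},\ Q_i\}.
\end{equation}
Since $E$ has rank $g+m-1$, the element $z^{-g}c_z(E)$ is $z^{m-1}$ times a
polynomial in $z^{-1}$. The same then holds for its coordinates. So for
$n\geq m$, the coefficient of $z^n$ in \eqref{eq:series} lies in $I$.

It remains to find the leading terms. The series $F=\sum_nF_nz^n\in\BD[[z]]$ in
which every $F_n$ has only terms of length at most $n$ form a ring. On this
ring, $\sigma(F)\coloneqq\sum_n[F_n]_n$ is multiplicative. The series
$\log\Phi-\alpha z$ is a combination of the terms
\[
\beta^jz^{2j},\qquad \alpha\beta^jz^{2j+1},\qquad
\gamma\beta^{j-1}z^{2j+1}\qquad(j\geq 1),
\]
each of length strictly smaller than its exponent of $z$. Hence $\Phi$ belongs
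to the ring and $\sigma(\Phi)=e^\alpha$. The other factors visibly belong to it
as well, and $\sigma(v)=1$ gives
\[
\sigma(P_i)=1,\qquad \sigma(zv\psi_k)=\psi_k,\qquad
\sigma(Q_i)=\beta+\tfrac12\gamma_i.
\]
These are the four choices in \eqref{eq:S}. So for the corresponding $u\in\CS$,
the coefficient of $z^n$ in \eqref{eq:series} is $\rho_{n,u}$ plus terms of
length less than $n$.
\end{proof}

\subsection{Linear independence}

\begin{lem}\label{lem:independence}
The elements $\beta^\ell\rho_{n,u}$ with $\ell\geq 0$, $n\geq g$ and $u\in\CS$
are linearly independent in $\BD$.
\end{lem}

\begin{proof}
Write $u=\pi\prod_{i\in T}(\beta+\frac12\gamma_i)$, where $\pi$ is the product
of the odd factors of $u$. Let $B\supseteq T$ be the set of indices $i$ for
which $u_i$ is even, so that $\pi$ has length $g-|B|$. Put $r=\ell+|T|$ and
$s=n-g+|B\setminus T|$. Then
\begin{equation}\label{eq:expansion}
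\beta^\ell\rho_{n,u}=\sum_{S\subseteq T,\ |S|\leq s}
\frac{\alpha^{s-|S|}\,\beta^{r-|S|}}{2^{|S|}\,(s-|S|)!}\;
\pi\prod_{i\in S}\gamma_i,
\end{equation}
and the hypothesis $n\geq g$ says that $|B\setminus T|\leq s$.

Any one monomial in \eqref{eq:expansion} determines $\pi$ and $S$, through its
unpaired and paired $\psi$'s, and hence also $B$, $r$ and $s$. It is therefore
enough to consider a linear relation among elements with the same $\pi,r,s$.
Such elements are indexed by $T$. Let $x_T$ be the coefficients of the
relation, extended by zero to all subsets $T\subseteq B$. The summand in
\eqref{eq:expansion} does not depend on $T$, so
\[
\sum_{T\supseteq S}x_T=0\qquad
\text{for all $S\subseteq B$ with $|S|\leq s$.}
\]
Suppose that $T_0$ is minimal with $x_{T_0}\neq 0$. Since
$|B\setminus T_0|\leq s$, inclusion--exclusion gives
\[
0=\sum_{S\subseteq B\setminus T_0}(-1)^{|S|}\sum_{T\supseteq S}x_T
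=\sum_{T\subseteq T_0}x_T=x_{T_0},
\]
a contradiction.\footnote{This last step is the familiar proof that any
function on a Hamming ball of radius $s$ in $\{0,1\}^B$ is the restriction of a
polynomial of degree at most $s$.}
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:basis}}

By Proposition~\ref{prop:relations} and Lemma~\ref{lem:independence}, the
elements $\beta^\ell\rho_{n,u}$ with $n\geq m$ form a basis of a subspace
$W\subseteq I^\gr$. The four choices of $u_i$ are homogeneous of weights
$0,1,1,2$, and $\alpha$ has weight zero. So $\beta^\ell\rho_{n,u}$ has Chern
degree $2\ell+2n$ and weight $2\ell+\wt(u)$, and the Hilbert series of $W$ is
\begin{equation}\label{eq:count}
\sum_{\ell\geq 0}(q^2t^2)^\ell\cdot\sum_{n\geq m}q^{2n}\cdot(1+2t+t^2)^g
=\frac{q^{2m}(1+t)^{2g}}{(1-q^2)(1-q^2t^2)}.
\end{equation}
At $q=t$ this equals \eqref{eq:AB}. Thus $W$ and $I^\gr$ have the same finite
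dimension in each cohomological degree, and $W=I^\gr$. This proves
Theorem~\ref{thm:basis}.

Subtracting \eqref{eq:count} from \eqref{eq:free} gives the formula of
Theorem~\ref{thm:main}. When $d=0$, inverting $q$ and $t$ divides its numerator
by $q^{4g}t^{2g}$ and its denominator by $q^4t^2$, which proves
\eqref{eq:symmetry}.\qed

\begin{rmk}
For $d=0$ the argument also reproves two results of Kirwan \cite{Kir}. Our
relations are $\BQ[\beta]$-linear combinations of the K\"unneth components of
the vanishing Chern classes of $E$. Their leading terms span $I^\gr$, so they
span $I$; this is the completeness of the Mumford relations. Moreover, the
coefficient of $z^g$ in $\Phi\,Q_1\cdots Q_g$ is exactly $\beta^g$. Hence
$\beta^g=0$ in $H^*(N_{2,1})$, as conjectured by Newstead \cite{New2}.
\end{rmk}

\section{The \texorpdfstring{$\mathfrak{sl}_2$}{sl2}-triples}\label{sec:sl2}

We now deduce Theorem~\ref{thm:sl2}. Up to rescaling, the operators below are
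those of \cite[Section~4]{LMP}, whose authors credit lectures of Mellit. The
proofs of descent and of self-adjointness are different.

\subsection{The operators}

Let $K$ act on elements of length $n$ as the scalar $m-1-n$. Using left
derivatives in the odd variables, set
\[
\Delta=\partial_\alpha\partial_\beta
+2\sum_{i=1}^g\partial_{\psi_i}\partial_{\psi_{i+g}}.
\]
For $(x,y)=(\alpha,\beta)$ or $(\beta,\alpha)$, define operators on $\BD$ by
\[
\Fe_x=x,\qquad \Fh_x=x\partial_x-y\partial_y-K,\qquad
\Ff_x=K\partial_x+y\Delta.
\]
Evaluating on monomials shows that
\begin{equation}\label{eq:h}
\Fh_\alpha=\deg^C-\,\wt-(m-1),\qquad \Fh_\beta=\wt-(m-1).
\end{equation}
Hence $\Fe_x$ and $\Ff_x$ have degrees $2$ and $-2$ for $\Fh_x$, and commute
with $\Fh_y$. From $[K,x]=-x$ and $[\Delta,x]=\partial_y$ we obtain
$[\Fe_x,\Ff_x]=\Fh_x$ and $[\Fe_y,\Ff_x]=0$. Finally,
\[
\Ff_x\Ff_y=K(K-1)\partial_x\partial_y
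+K(x\partial_x+y\partial_y+1)\Delta+xy\Delta^2
\]
is symmetric in $x$ and $y$. So we have two commuting
$\mathfrak{sl}_2$-triples. Their sum $(\Fe,\Fh,\Ff)$ is a triple with
$\Fh=\deg^C-(2m-2)$.

\subsection{Descent to the associated graded}

The operators $\Fe_x$ and $\Fh_x$ preserve $I^\gr$, as it is a bigraded ideal.
Each of the four choices of $u_i$ is annihilated by
$\partial_\beta+2\partial_{\psi_i}\partial_{\psi_{i+g}}$. By the Leibniz rule
$\Delta(e^\alpha u)=0$. So $\Delta\rho_{n,u}=0$, and
\[
\Ff_x\rho_{n,u}=(m-n)\,\partial_x\rho_{n,u}.
\]
The right side vanishes if $n=m$. It lies in $I^\gr$ if $n>m$, because
$\partial_x\rho_{n,u}$ is a sum of elements $\rho_{n-1,u'}$ with $u'\in\CS$.
Since $[\beta,\Ff_x]$ is either $0$ or $\Fh_\beta$, induction on $\ell$ gives
$\Ff_x(\beta^\ell\rho_{n,u})\in I^\gr$ for all $n\geq m$. By
Theorem~\ref{thm:basis}, both triples descend to
$\gr^C_\bullet H^*(\FN^{\leq d})$.

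\subsection{Self-adjointness}

Let $d=0$, and write $C_i=C_iH^*(N_{2,1})$. By \eqref{eq:symmetry}, the top
cohomology of $N_{2,1}$ lies in Chern degree $4g-4$ and weight $2g-2$. We first
argue as in \cite[Section~1.5]{LMP}. The integral vanishes on $C_{4g-5}$, so
$C_i$ and $C_{4g-5-i}$ are orthogonal. Their dimensions are complementary by
\eqref{eq:symmetry}, so by Poincar\'e duality each is the annihilator of the
other. The induced pairing $\gr^C_i\otimes\gr^C_{4g-4-i}\to\BQ$ is therefore
perfect.

Multiplication by an even class is self-adjoint, so $\Fe_x^*=\Fe_x$. If two
bihomogeneous classes pair nontrivially, then their bidegrees add up to
$(4g-4,2g-2)$, and \eqref{eq:h} gives $\Fh_x^*=-\Fh_x$. Taking adjoints in the
$\mathfrak{sl}_2$ relations now shows that $(\Fe_x,\Fh_x,\Ff_x^*)$ is also a
triple. Thus $\Ff_x-\Ff_x^*$ is killed by $\operatorname{ad}\Fe_x$ and has
eigenvalue $-2$ for $\operatorname{ad}\Fh_x$. The finite-dimensional
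$\mathfrak{sl}_2$-module $\operatorname{End}(\gr^C_\bullet H^*(N_{2,1}))$ has no
nonzero vector with these properties. Hence $\Ff_x^*=\Ff_x$, and summing over
$x$ completes the proof of Theorem~\ref{thm:sl2}.\qed

\appendix

\section{Betti numbers of the stacks with fixed determinant}\label{appendix}

We prove Proposition~\ref{prop:AB} for all $d$ by running the argument of
\cite[Sections 2 and 7]{AB} with the determinant fixed. The Chern filtration
plays no role here.

Fix a smooth rank two bundle with determinant $\Lambda$. Its holomorphic
structures that induce the given one on $\Lambda$ form an affine space. So
$\FN$ has the homotopy type of the classifying space of the determinant one
gauge group. This is the space of lifts of the classifying map
$\Sigma\to BU(1)$ of $\Lambda$ along $\det\colon BU(2)\to BU(1)$. The class
$c_2$ defines a map $BU(2)\to K(\BZ,4)$, which is a rational equivalence on the
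$3$-connected fiber $BSU(2)$. By induction over the cells of $\Sigma$, it
induces a rational equivalence from the space of lifts to
\[
\operatorname{Map}(\Sigma,K(\BZ,4))\simeq
K(\BZ,2)\times K(\BZ,3)^{2g}\times K(\BZ,4).
\]
The fundamental classes of the factors pull back to the K\"unneth components in
\eqref{eq:taut}. Hence $H^*(\FN)=\BD$.

For $k\geq 1$, the stratum $\CZ_k=\FN^{\leq k}\setminus\FN^{\leq k-1}$
parametrizes extensions
\[
0\to L\to U\to\Lambda\otimes L^{-1}\to 0,\qquad\deg L=k.
\]
Remembering $L$ makes it a vector bundle stack over
$\Pic^k(\Sigma)\times B\BG_m$, so $H^*(\CZ_k)=H^*(\Pic^k(\Sigma))[\xi]$ with
$\deg\xi=2$. Its normal bundle has fiber $H^1(\Lambda\otimes L^{-2})$, of
dimension $g+2k-2$, on which $\BG_m$ acts with weight $-2$. The Euler class is
thus a polynomial in $\xi$ with leading term $(-2\xi)^{g+2k-2}$, and it is not
a zero divisor. The Gysin sequence therefore breaks into short exact sequences
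\[
0\to H^{*-2(g+2k-2)}(\CZ_k)\to H^*(\FN^{\leq k})\to H^*(\FN^{\leq k-1})\to 0.
\]
The codimensions tend to infinity, so in any fixed degree
$H^*(\FN)=H^*(\FN^{\leq k})$ for large $k$. It follows that
$\BD\to H^*(\FN^{\leq d})$ is onto, and that its kernel has Poincar\'e series
\[
\sum_{k>d}t^{2g+4k-4}\,\frac{(1+t)^{2g}}{1-t^2}
=\frac{t^{2g+4d}(1+t)^{2g}}{(1-t^2)(1-t^4)},
\]
which is \eqref{eq:AB}.\qed

\end{document}
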